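# Optimally Fast-Decodable MIDO Codes with Large Coding Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every even number $N$ of transmit antennas, we obtain rate-2 space-time block codes (STBCs) with a non-vanishing determinant (NVD) and worst-case maximum-likelihood (ML) decoding complexity $\mathcal O(M^N)$, where $M$ is the constellation size. For $4\times2$, $6\times2$, $8\times2$ and $12\times2$ systems, this lowers the best orders known with NVD from $M^{4.5}$, $M^{7}$, $M^{9.5}$, $M^{14.5}$ to $M^4$, $M^6$, $M^8$, $M^{12}$. We prove that $M^N$ is optimal for junction-tree decoding of NVD codes, and that the earlier orders are optimal for conditional decoding. At the new complexity order, we also exceed the coding gains of Srinath and Rajan: for every $M$ with 4 and 6 antennas, and for large $M$ with 8 and 12 antennas.

**Index Terms:** Coding gain, division algebra, fast-decodability, generalized distributive law, MIDO system, non-vanishing determinant.

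**Table I. Rate-2 NVD codes.** The earlier figures are from [1, Table I]. The last column is a lower bound on $\liminf_{M\to\infty}E^N\delta_{\min}$.

| $N$ | Order in [1] | Best earlier order | New order | $E^N\delta_{\min}$ in [1] | Upper bound for linear codes | New box codes |
|---|---|---|---|---|---|---|
| 4 | $M^{4.5}$ | $M^{4.5}$ | $M^{4}$ | $0.04$ | $0.0625$ | $0.284$ |
| 6 | $M^{8.5}$ | $M^{7}$ | $M^{6}$ | $4.2\cdot10^{-4}$ | $1.4\cdot10^{-3}$ | $3.0\cdot10^{-2}$ |
| 8 | $M^{9.5}$ | $M^{9.5}$ | $M^{8}$ | $7.9\cdot10^{-7}$ | $1.6\cdot10^{-5}$ | $3.2\cdot10^{-3}$ |
| 12 | $M^{17.5}$ | $M^{14.5}$ | $M^{12}$ | $\ge14^{-12}$ | $4.6\cdot10^{-10}$ | $1.1\cdot10^{-5}$ |

## I. Introduction and Background

A multiple-input double-output (MIDO) system supports two complex symbols per channel use, but exhaustive ML-decoding of an $N\times N$ codeword at this rate costs $M^{2N}$ operations. Fast-decodable codes [2], [3] reduce the cost: once some symbols are fixed, the others separate into independent groups. Vehkalahti, Hollanti and Oggier [4] combined this property with NVD for every even $N$. Srinath and Rajan [1] used nonassociative algebras to obtain such codes with large coding gains for $N=4,6,8,12$, and Pumplün and Steele [5] extended that method to higher rates.

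At rate 2, these constructions reach at best the order $M^{5N/4-1/2}$. For $N=4$, the order $M^4$ was attained in [8] by a decoder that is not ML. In the other direction, Berhuy, Markin and Sethuraman [6] proved lower bounds for conditional decoding of full-rate codes and of division algebra codes, but these are well below the known orders. Natarajan and Rajan [7] introduced ML-decoding of STBCs by the generalized distributive law (GDL). They obtained lower orders for Toeplitz and overlapped Alamouti codes, and constant-factor savings for division algebra codes.

We show that the GDL lowers the order for suitably chosen NVD codes, and we determine by exactly how much. The underlying lattices are the multiblock lattices of Hollanti and Lu [9] and of Linowitz, Satriano and Vehkalahti [10], and their densities are known. The use of totally definite quaternion algebras for fast decoding follows [4]; fast-decodable block-diagonal codes also appear in [11]. To our knowledge, the decoding order and the matching lower bounds are new.

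### A. Contributions and paper organization

Let $N\ge4$ be even.

1. For each integer $2\le r\le N$, there is a linear rate-$r$ NVD code with ML-decoding complexity $\mathcal O(M^{(r-1)N})$ (Theorem 3).
2. No linear rate-$r$ NVD code admits a GDL decoder of smaller order, even with hard-limiting. For conditional decoders, the optimal order is exactly $M^{rN-3N/4-1/2}$ (Theorem 4).
3. The order $M^N$ at rate 2 is compatible with the coding gains in Table I (Theorem 2). For every $M$, we give a $4\times2$ code with $\delta_{\min}>1/(16E^4)$ and a linear $6\times2$ code with the largest $\delta_{\min}$ that a linear code can have (Propositions 3 and 4).

Section II contains the definitions. Section III shows how NVD restricts orthogonality between weight matrices. Section IV constructs the codes and Section V analyzes their decoding. Sections VI and VII give comparisons and closing remarks. The longer proofs are in the appendices.

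### Notation

We write $X^H$ for the conjugate transpose, $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}(XY^H)$, and $\|X\|$ for the Frobenius norm. A number field $K$ has ring of integers $\mathcal O_K$ and discriminant $d_K$. The absolute norm and trace are $\operatorname{Nm}$ and $\operatorname{Tr}$, and the reduced norm and trace are $\operatorname{Nrd}$ and $\operatorname{Trd}$. We put $\zeta_m=e^{2\pi i/m}$ and $\omega=\zeta_3$. Implied constants may depend on the lattice, but not on $M$ or the channel.

## II. System Model and Definitions

An STBC $\mathcal S$ is a finite set of complex $N\times N$ matrices. The receiver knows the channel $H$, into which we absorb the signal-to-noise ratio, and observes $Y=HS+Z$ with white Gaussian noise $Z$. ML-decoding minimizes $\|Y-HS\|^2$ over $S\in\mathcal S$.

Let $M=q^2$ with $q$ even. Then $M$-QAM consists of two copies of $q$-PAM $=\{\pm1,\pm3,\dots,\pm(q-1)\}$ and has energy $E=2(M-1)/3$. A *linear* STBC has codewords $\sum_{u=1}^ks_uA_u$, where $s_u\in q$-PAM and the weight matrices $A_u$ are independent over $\mathbb R$. Its rate is $k/2N$. This form includes the QAM and HEX codes of [1].

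**Definition 1 (NVD).** A lattice $\Lambda\subset M_N(\mathbb C)$ has NVD if $\inf_{0\ne X\in\Lambda}|\det X|>0$. A linear STBC has NVD if the lattice generated by its weight matrices does.

**Definition 2 (Normalized minimum determinant).** After $\mathcal S$ is scaled so that $\mathbb E\|S\|^2=N$, we set $\delta_{\min}=\min_{S\ne S'}|\det(S-S')|^2$. The coding gain is $\delta_{\min}^{1/N}$.

Every linear rate-2 code satisfies
$$\delta_{\min}\le\left(\frac{2}{NE}\right)^N.\tag{1}$$
Indeed, the normalization gives $\sum_{u=1}^{4N}\|A_u\|^2=2N/E$. Some codeword difference $2A_u$ therefore has squared norm at most $2/E$, and the arithmetic-geometric mean inequality gives (1).

**Definition 3 (Moral graph [7]).** Matrices $A,B$ are *Hurwitz–Radon (HR) orthogonal* if $AB^H+BA^H=0$. Equivalently, $\langle HA,HB\rangle=0$ for all $H$ [6]. Two sets are HR-orthogonal if each member of one is HR-orthogonal to each member of the other. The moral graph of a linear STBC joins two symbols when their weight matrices are not HR-orthogonal.

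The ML metric is a sum of terms indexed by the vertices and edges of this graph. A quadratic in a single PAM symbol is minimized in constant time by rounding and clipping, which is called *hard-limiting*.

**Definition 4 (Conditional decoder).** This decoder acts recursively on a set of symbols. If the induced graph is disconnected, it treats the components separately. If the graph is connected with at least two vertices, it enumerates the values of one symbol and recurses on the rest. A single vertex is decoded by hard-limiting. The *exponent* is the largest number of nested enumerations.

**Definition 5 (Elimination decoder).** This decoder removes symbols one at a time. To remove $v$, it adds all current terms containing $v$, minimizes over $v$, and replaces those terms by a table indexed by the other $m$ symbols occurring in them. The step has exponent $m+1$, or $m$ if $v$ occurs in no earlier table and can be hard-limited. The *exponent* of the decoder is the largest exponent of a step.

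Exponent $e$ means complexity of order $q^e=M^{e/2}$. A junction tree yields an elimination order whose steps each involve symbols from one vertex of the tree. Lower bounds for elimination decoders therefore apply to the GDL decoders of [7].

### A. Division algebras

We use the following standard facts over number fields [13], [14].

- **(F1)** Brauer classes correspond bijectively to families of local invariants with sum zero. The index is the least common multiple of the orders of the invariants. Extending the centre multiplies each invariant by the local degree.
- **(F2)** An order of a quaternion algebra over $K$ is maximal exactly when its reduced discriminant $\mathfrak d$ is the product of the ramified finite primes. For any order, the form $\operatorname{Tr}\operatorname{Trd}(xy)$ has discriminant $\pm d_K^4\operatorname{Nm}(\mathfrak d)^2$ over $\mathbb Z$. The two-sided fractional ideals of a maximal order form a free abelian group, with one prime generator above each prime of $K$.
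- **(F3)** Let $\mathcal B$ be a central division algebra of degree $N$ over $L$. If $\mathcal B\otimes_LK$ has index $N/[K:L]$, then $K$ embeds in $\mathcal B$. Its centralizer is then the division algebra Brauer equivalent to $\mathcal B\otimes_LK$.

## III. Mathematical Framework

In this section $N$ is arbitrary, and no arithmetic structure is assumed.

**Lemma 1.** *Let $W$ be the real span of an NVD lattice of rank $d\ge1$ in $M_N(\mathbb C)$. Suppose that an invertible $J$ satisfies $XJ=JX^H$ for all $X\in W$. Let $\mathcal R$ be the unital complex algebra generated by $W$. If a simple $\mathcal R$-module of dimension $m$ occurs $\nu$ times as a composition factor of $\mathbb C^N$, then $d\nu\le mN$.*

The proof, in Appendix A, uses Minkowski's convex body theorem. The lemma limits the dimension of the commutant of $W$, whereas HR-orthogonality forces that commutant to be large. Comparing the two gives the following result.

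**Theorem 1.** *Let $g\ge2$ pairwise HR-orthogonal NVD lattices in $M_N(\mathbb C)$ have positive ranks $d_1,\dots,d_g$. Then:*

1. *$d_ad_b\le2^{2-g}N^2$ for all $a\ne b$;*
2. *if $g=3$, then $\min_ad_a\le N/2$.*

The proof is in Appendix B. In particular, in an NVD code,
$$\text{a set of weight matrices that is HR-orthogonal to a set at least as large has size}\le N.\tag{2}$$

**Corollary 1.** *Let $C_1,\dots,C_g$ be pairwise HR-orthogonal sets of weight matrices of an NVD code, each of size at most $N$. Then $\sum_a|C_a|\le2N$. If a further weight matrix is HR-orthogonal to all of them, then $\sum_a|C_a|\le3N/2$.*

*Proof.* Discard empty sets, assume $g\ge2$, and put $x_a=|C_a|/N\le1$. Suppose all products $x_ax_b$ with $a\ne b$ are at most $\beta\le1$. Then
$$\sum_ax_a\le\max\{g\sqrt\beta,\;1+(g-1)\beta\}.\tag{3}$$
This is clear if $x=\max_a x_a\le\sqrt\beta$. Otherwise the sum is at most $x+(g-1)\beta/x$, which is convex in $x$ on $[\sqrt\beta,1]$.

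With the further weight matrix, Theorem 1 gives $\beta=2^{1-g}$, and (3) is at most $3/2$ for every $g\ge2$. Without it, $\beta=2^{2-g}$, and (3) is at most 2 unless $g=3$. In that case one $x_a$, say $x_3$, is at most $1/2$, while $x_1+x_2\le1+x_1x_2\le3/2$. ∎

## IV. STBC Construction

### A. General design procedure

Let $N=2n$. Choose a totally real field $F$ of degree $n$, a field $K=F(\sqrt{-d})$ with $d\in F$ totally positive, and a prime $\mathfrak p$ of $F$ that splits in $K$.

By (F1), there is a quaternion algebra $D$ over $F$ ramified exactly at all real places, at $\mathfrak p$, and, if parity requires it, at one prime inert in $K$. Then $\mathcal A=D\otimes_FK$ is a division algebra ramified exactly at the two primes above $\mathfrak p$. Write $D=\bigoplus_{l=0}^3Fe_l$, where
$$e_0=1,\quad e_1^2=-a,\quad e_2^2=-b,\quad e_3=e_1e_2=-e_2e_1,$$
with $a,b$ totally positive. Put $(c_0,c_1,c_2,c_3)=(1,a,b,ab)$.

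Let $\sigma_1,\dots,\sigma_n$ be the real embeddings of $F$, extended to $K$ by $\sigma_j(\sqrt{-d})=i\sqrt{\sigma_j(d)}$. With the Alamouti matrices
$$Q_0=I,\quad Q_1=\begin{bmatrix}i&0\\0&-i\end{bmatrix},\quad Q_2=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\quad Q_3=Q_1Q_2,$$
define the embedding $\psi:\mathcal A\to M_N(\mathbb C)$ by
$$\psi\Big(\sum_lx_le_l\Big)=\operatorname{diag}\Big[\sum_l\sigma_j(x_l)\sqrt{\sigma_j(c_l)}\,Q_l\Big]_{j=1}^n,\qquad x_l\in K.$$

The real spans of $\psi(Fe_l)$ and $\psi(\sqrt{-d}\,Fe_l)$ are $U_l$ and $iU_l$, where
$$U_l=\{\operatorname{diag}[t_1Q_l,\dots,t_nQ_l]:t\in\mathbb R^n\}.$$
Call these eight spaces $V_1,\dots,V_8$, in any order. They are mutually orthogonal for $\langle\cdot,\cdot\rangle$, and their sum is the space of all block-diagonal matrices with $2\times2$ blocks. Since $Q_lQ_m^H+Q_mQ_l^H=2\delta_{lm}I$, the following pairs are HR-orthogonal:
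$$(U_l,U_m)\ \text{and}\ (iU_l,iU_m)\ \text{for }l\ne m,\qquad(U_l,iU_l)\ \text{for every }l.\tag{4}$$
Conditional decoding needs only the first family of pairs. The last family is what allows the lower order.

**Proposition 1** (cf. [9], [10])**.** *Let $\mathcal O$ be a maximal order of $\mathcal A$. Then $\Lambda=\psi(\mathcal O)$ is a lattice of rank $4N$, its nonzero elements satisfy $|\det X|\ge1$, and its covolume is*
$$\operatorname{vol}(\Lambda)=2^{-2N}d_K^2\operatorname{Nm}(\mathfrak p)^2.$$

*Proof.* For $0\ne x\in\mathcal O$, the number $|\det\psi(x)|^2=\operatorname{Nm}(\operatorname{Nrd}x)$ is a positive integer. Under $\psi$, the form $\operatorname{Tr}\operatorname{Trd}(xy)$ becomes $2\operatorname{Re}\operatorname{tr}(XY)$, which has determinant $\pm2^{4N}$ in an orthonormal basis. By (F2) with $\mathfrak d=\mathfrak p\mathcal O_K$, we get $2^{4N}\operatorname{vol}(\Lambda)^2=d_K^4\operatorname{Nm}(\mathfrak p)^4\ne0$. ∎

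We draw two kinds of codes from $\Lambda$.

*1) Linear codes.* Each $\Lambda\cap V_s$ has rank $n$, and the inner product is rational on it. It therefore contains an orthogonal basis of $V_s$. These $4N$ matrices are the weight matrices of a linear rate-2 NVD code $\mathcal L_N$. Its generator matrix has orthogonal columns, so it has cubic shaping in the sense of [1, Definition 3].

*2) Box codes.* To use the whole of $\Lambda$, we apply hypercube shaping [12] along the spaces $V_s$. Choose a basis $B_1,\dots,B_{4N}$ of $\Lambda$ whose first $sn$ members span $V_1+\dots+V_s$ for each $s$. Each Gram–Schmidt vector $B_u^*$ then lies in one of the $V_s$. Put $r_u=\|B_u^*\|$. For positive integers $q_u$, let
$$\Omega=\Big\{\sum_ut_uB_u^*:-q_u/2\le t_u<q_u/2\Big\}.$$
A *box code* is a set $(\Lambda+\Delta)\cap\Omega$, with $\Delta$ in the real span of $\Lambda$. Its codeword differences lie in $\Lambda$.

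**Proposition 2.** *A box code has exactly $\prod_uq_u$ codewords. For a suitable $\Delta$,*
$$\delta_{\min}\ge\left(\frac{12N}{\sum_uq_u^2r_u^2}\right)^N.\tag{5}$$

*Proof.* Choose the integer coefficients of $B_{4N},\dots,B_1$ in that order. The constraint on $t_u$ leaves exactly $q_u$ choices for the coefficient of $B_u$.

If $\Delta$ is uniform modulo $\Lambda$, then a uniformly chosen codeword is uniform on $\Omega$. Its mean energy is $\sum_uq_u^2r_u^2/12$, so some $\Delta$ gives at most this energy. Rescaling and Proposition 1 give (5). ∎

**Theorem 2.** *There are box codes with $q_u=\mathcal O(q)$, having between $M^{2N}$ and $(1+o(1))M^{2N}$ codewords, such that*
$$\liminf_{M\to\infty}E^N\delta_{\min}\ge\frac{4^N}{|d_K|\operatorname{Nm}(\mathfrak p)}.\tag{6}$$

*Proof.* Let $\lambda=\operatorname{vol}(\Lambda)^{1/4N}=(\prod_ur_u)^{1/4N}$ and $q_u=\lceil q\lambda/r_u\rceil$. The size is as stated, and $\sum_uq_u^2r_u^2=(4N+o(1))M\lambda^2$. Insert this in (5), and use $3/M\sim2/E$ and $\lambda^{2N}=2^{-N}|d_K|\operatorname{Nm}(\mathfrak p)$. ∎

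### B. $4\times2$ MIDO system

Take $F=\mathbb Q(\sqrt5)$, $K=F(\omega)$ and $\mathfrak p=2\mathcal O_F$. The residue field $\mathbb F_4$ contains the cube roots of unity, so $\mathfrak p$ splits in $K$. Here $|d_K|=225$, and the bound in (6) is $64/225$. For this system we also have a bound valid at every constellation size.

**Proposition 3.** *For every $M=q^2$ with $q$ even, there is a $4\times4$ box code with $q_u\le2q$, exactly $M^8$ codewords, and*
$$\delta_{\min}\ge\left(\frac{128}{127M}\right)^4>\frac1{16E^4}.$$

The proof is in Appendix C.

### C. $6\times2$ MIDO system

Take $K=\mathbb Q(\zeta_7)$, its maximal real subfield $F$, and $a=b=1$. Hamilton's quaternions over $\mathbb Q$ are ramified only at 2 and infinity. The two primes of $K$ above 2 have local degree 3, so $\mathcal A$ is a division algebra by (F1). It is a scalar extension of the algebra of the Silver code [15]. With $|d_K|=7^5$ and $\operatorname{Nm}(\mathfrak p)=8$, the bound in (6) is $512/16807$.

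This algebra also contains a good linear code:
$$\mathcal L_6^*=\Big\{\psi\Big(\sum_{l=0}^3\ \sum_{s=\pm1,\pm2,\pm3}z_{l,s}\,\zeta_7^s\,e_l\Big):z_{l,s}\in q\text{-PAM}\Big\}.$$

**Proposition 4.** *The code $\mathcal L_6^*$ has rate 2, has NVD, and satisfies $\delta_{\min}=(3E)^{-6}$. It thus attains the upper bound (1).*

*Proof.* The 24 weight matrices are unitary and form a $\mathbb Z$-basis of the image of the order $\bigoplus_l\mathbb Z[\zeta_7]e_l$. The mean energy is $24\cdot6\cdot E/2=72E$, and each codeword difference is twice the image of a nonzero element of the order. Hence $\delta_{\min}\ge(4\cdot6/72E)^6=(3E)^{-6}$. The reverse inequality is (1). ∎

### D. $8\times2$ and $12\times2$ MIDO systems

For $N=8$, take $K=\mathbb Q(\zeta_{15})$, with $|d_K|=1125^2$. The subgroup $\{1,2,4,8\}$ of $(\mathbb Z/15)^\times$ does not contain $-1$. Hence 2 is inert in $F$ and splits in $K/F$. With $\operatorname{Nm}(\mathfrak p)=16$, the bound in (6) is $4096/1125^2$.

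For $N=12$, take $K=\mathbb Q(\zeta_{21})$, with $|d_K|=3^67^{10}$. The prime of $F$ above 7 has norm 7. It splits in $K=F(\omega)$ because $\omega\in\mathbb Q_7$. The bound in (6) is $4^{12}/(3^67^{11})$.

### E. Higher rates

**Proposition 5.** *For a suitable choice of $F,K,\mathfrak p$, and for every $4N\le k\le2N^2$, the weight matrices of $\mathcal L_N$ extend to $k$ weight matrices of an NVD code.*

*Proof.* Let $F$ be a totally real cyclic field of degree $n$, and let $L=\mathbb Q(i)$ and $K=F(i)$. By Chebotarev's theorem, some prime $p$ is inert in $F$ and splits in $L$. Put $\mathfrak p=p\mathcal O_F$.

Let $\mathcal B$ be the division algebra over $L$ with invariants $1/N$ and $-1/N$ at the two primes above $p$, and zero elsewhere. By (F1), it has degree $N$, and $\mathcal B\otimes_LK$ has the same invariants as $\mathcal A$. By (F3), $\mathcal A$ embeds in $\mathcal B$.

Now $\mathcal A\otimes_L\mathbb C\cong M_2(\mathbb C)^n$ has only one faithful representation of dimension $2n$, up to conjugacy. So the isomorphism $\mathcal B\otimes_L\mathbb C\cong M_N(\mathbb C)$ can be chosen to extend $\psi$. A maximal order of $\mathcal B$ containing $\mathcal O$ becomes a lattice of rank $2N^2$, whose nonzero elements have determinants in $\mathbb Z[i]\setminus\{0\}$. Choose the additional weight matrices in it. ∎

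## V. ML-Decoding Complexity

**Theorem 3.** *The code $\mathcal L_N$, every box code with $q_u=\mathcal O(q)$, and, for $N=6$, the code $\mathcal L_6^*$ can be ML-decoded in $\mathcal O(M^N)$ operations. The codes of Proposition 5 have an elimination decoder of exponent $k-2N$.*

*Proof.* Write $S=\sum_{l=0}^3(X_l+X_l')$ with $X_l\in U_l$ and $X_l'\in iU_l$, and put $f(X)=\|HX\|^2-2\langle Y,HX\rangle$. By (4),
$$\|Y-HS\|^2=\|Y\|^2+\sum_lf(X_l')+\sum_l\Big[f(X_l)+2\sum_{m\ne l}\langle HX_l,HX_m'\rangle\Big].\tag{7}$$
The $l$-th bracket involves $X_l$ and only three of the four matrices $X_m'$.

For $\mathcal L_N$, the eight components range independently over sets of size $q^n$. For each $l$, tabulate the minimum of the $l$-th bracket over $X_l$, together with a minimizer, as a function $T_l((X_m')_{m\ne l})$. Each table has $q^{3n}$ entries and costs $\mathcal O(q^{4n})$ operations. Then minimize
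$$\sum_lf(X_l')+\sum_lT_l\big((X_m')_{m\ne l}\big)$$
over the $q^{4n}$ values of $(X_0',\dots,X_3')$, and read the $X_l$ from the tables. This minimizes (7) exactly, in $\mathcal O(q^{4n})=\mathcal O(M^N)$ operations.

In terms of Definition 5, we remove the symbols of the $U_l$ first, and no step involves more than $4n=2N$ symbols. Removing $k-4N$ additional symbols last raises this bound to $k-2N$.

For a box code, $\Lambda'=\bigoplus_s(\Lambda\cap V_s)$ has finite index in $\Lambda$, independent of $M$. Also $\Omega$ is a product of boxes in the $V_s$. Each coset of $\Lambda'$ therefore meets $\Omega$ in a product of eight sets of size $\mathcal O(q^n)$. Apply the same procedure to each coset in $\Lambda+\Delta$ and keep the best result.

In $\mathcal L_6^*$, the range of $X_l$ depends on $X_l'$. Appendix D shows that this does not change the order. ∎

**Theorem 4.** *Consider any linear $N\times N$ NVD code with $k$ real symbols.*

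1. *Every elimination decoder has exponent at least $k-2N$.*
2. *Every conditional decoder has exponent at least $k-3N/2-1$.*

*Both bounds are attained for all even $N$ and all $4N\le k\le2N^2$.*

*Proof.* 1) Fix the elimination order. For a vertex $v$, let $C(v)$ be its component in the subgraph induced by $v$ and the earlier vertices. Let $\partial C(v)$ be the set of neighbours of $C(v)$ outside it, and let $R(v)$ be the set of all remaining vertices. Then $C(v)$ and $R(v)$ are HR-orthogonal.

By induction, the current tables correspond to the components $C$ of the set of removed vertices, and the table of $C$ is indexed by $\partial C$. Thus the step at $v$ has $m=|\partial C(v)|$. Hard-limiting applies only if $C(v)=\{v\}$.

Suppose first that $|C(v)|\le|R(v)|$ for every $v$. Each component of the moral graph is $C(v)$ for its last vertex $v$, so it has size at most $N$ by (2). Corollary 1 gives $k\le2N$, and the bound is trivial.

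Otherwise, let $v$ be the first vertex with $|C(v)|>|R(v)|$. By (2), $|R(v)|\le N$. Each component $C_a$ of $C(v)\setminus\{v\}$ equals $C(u)$ for an earlier vertex $u$, so $|C_a|\le N$, again by (2). The sets $C_a$ and $R(v)$ are pairwise HR-orthogonal, and their union is the complement of $\{v\}\cup\partial C(v)$. Corollary 1 gives
$$m+1\ge k-2N.$$
This is the required bound unless $v$ is hard-limited. In that case $|C(v)|=1$ forces $R(v)=\emptyset$, so $m=k-1\ge k-2N$.

2) Follow the branch of the recursion that always enters a largest component. It ends at a single vertex $v$. Let $C_1,\dots,C_g$ be the components left behind along the way. Each has size at most $N$ by (2), and $C_1,\dots,C_g,\{v\}$ are pairwise HR-orthogonal. Hence $\sum_a|C_a|\le3N/2$ by Corollary 1. All other $k-1-\sum_a|C_a|$ symbols are enumerated along this branch.

Theorem 3 attains the first bound. For the second, use the same code and enumerate the $k-2N$ symbols outside $U_0,\dots,U_3$. In each of these four groups, enumerate $n-1$ symbols and hard-limit the last one. ∎

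**Remark 1.** Sublattices inherit NVD, so Theorem 4 also holds after a change of lattice basis or a decomposition into finitely many cosets. The NVD hypothesis is needed in Theorem 1: the two-group decodable designs of [16], whose rate grows linearly with $N$, violate its conclusion for large $N$.

## VI. Comparison with Existing STBCs

### A. $4\times2$ MIDO system

The code $\mathcal S_{4\times2}$ of [1] has order $M^{4.5}$ and $\delta_{\min}=1/(25E^4)$. By Theorem 4, no linear rate-2 NVD code has a conditional decoder of lower order. The code of Proposition 3 has the same bit rate and order $M^4$. Its coding gain is larger by a factor of at least
$$\frac{128}{127}\cdot\frac{2\sqrt5}{3}\left(1-\frac1M\right),$$
which is about 0.5 dB at $M=4$, 1.5 dB at $M=16$, and 1.8 dB in the limit. It also exceeds the largest minimum determinant in [1, Table I], namely $1/(16E^4)$ at order $M^7$. There is no conflict with (1), since a box code is not linear in the sense of Section II.

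### B. Larger systems

For $N=6$, the linear code $\mathcal L_6^*$ improves on $\mathcal S_{6\times2}$ of [1] in both respects. The order falls from $M^{8.5}$ to $M^6$, and $E^6\delta_{\min}$ rises from $1/2401$ to $1/729$. In [1, Table I], the latter value requires order $M^{11.5}$.

For $N=8$, Theorem 2 gives an asymptotic gain of at least 4.5 dB over $\mathcal S_{8\times2}$. For $N=12$, it gives at least 3.6 dB over every linear rate-2 code, including $\mathcal S_{12\times2}$.

At higher rates, Theorem 3 gives the orders $M^{12}$ for the $6\times3$ system and $M^{24}$ for the $8\times4$ system, compared with $M^{15}$ and $M^{26}$ in [5].

## VII. Discussion

We have determined the least conditional and GDL decoding orders of linear NVD codes with an even number of antennas, at all rates from 2 to $N$. The two differ by a factor $M^{N/4-1/2}$, and the smaller order is compatible with larger coding gains than those of [1].

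The results have some limitations. Theorem 4 concerns the decoder classes of Definitions 4 and 5; it does not bound arbitrary algorithms, such as those based on integer programming in fixed dimension [17]. The new decoder stores tables, and for box codes its constant grows with the number of cosets, so a lower order need not mean fewer operations at small $M$. Our comparisons concern minimum determinants, not simulated error rates. Finally, we make no claim of diversity-multiplexing optimality, which does not follow from NVD alone in asymmetric systems [18].

It remains open whether a linear $4\times2$ code of order $M^4$ can reach $\delta_{\min}\ge1/(25E^4)$, and what the optimal GDL exponent is for odd $N$.

## Appendix A: Proof of Lemma 1

Choose an orthonormal basis adapted to a composition series of $\mathbb C^N$. Every $X\in W$ is then block upper triangular, with irreducible diagonal blocks $\pi_j(X)$. The matrices $X^H=J^{-1}XJ$ are block lower triangular, with irreducible diagonal blocks $\pi_j(X)^H$.

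Let $\pi$ be the given composition factor. By the Jordan–Hölder theorem, the family $\pi^H:X\mapsto\pi(X)^H$, for $X\in W$, also occurs $\nu$ times among the $\pi_j$, up to equivalence. Let $e=\dim_{\mathbb R}\pi(W)$. Since $W$ contains invertible matrices, $e\ge1$. There are two cases.

- If $\pi^H$ is equivalent to $\pi$, then $\pi(W)\subset\{A:A^H=TAT^{-1}\}$ for some invertible $T$. This real space meets its multiple by $i$ only in zero, so $e\le m^2$. Put $u=m\nu$.
- Otherwise, use $e\le2m^2$ and put $u=2m\nu$.

In both cases $u\le N$ and $e/u\le m/\nu$, and the triangular form gives
$$|\det X|=\mathcal O\big(\|\pi(X)\|^u\,\|X\|^{N-u}\big),\qquad X\in W.\tag{8}$$
It suffices to prove $ud\le eN$.

Suppose $ud>eN$. Then $e<d$. Write $W=W'\oplus W''$, where $W''$ is the kernel of $\pi$ on $W$ and $\dim W'=e$. For $t\ge1$, consider the symmetric convex body
$$\{X'+X'':X'\in W',\ X''\in W'',\ \|X'\|\le t^{e-d},\ \|X''\|\le ct^e\}.$$
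Its volume is proportional to $c^{d-e}$ and independent of $t$. For a sufficiently large fixed $c$, Minkowski's theorem gives a nonzero lattice point $X_t$ in it for every $t$. By (8),
$$|\det X_t|=\mathcal O\big(t^{u(e-d)+e(N-u)}\big)=\mathcal O\big(t^{eN-ud}\big)\longrightarrow0.$$
This contradicts NVD. ∎

## Appendix B: Proof of Theorem 1

Let $W_a$ be the real span of the $a$-th lattice, and choose an invertible $P_a\in W_a$. Left multiplication by an invertible matrix preserves both NVD and HR-orthogonality. As in [6], we may therefore assume $P_1=I$. For $b\ge2$, the elements of $W_b$ are then skew-Hermitian, and elements of distinct such spaces anticommute.

Let $\mathcal R_a$ be the complex algebra generated by $W_aP_a^{-1}$. If $X=AP_a^{-1}$ with $A\in W_a$, and $B\in W_b$ with $b\ne a$, then
$$X(BP_a^H)=-XP_aB^H=-AB^H=BA^H=(BP_a^H)X^H.\tag{9}$$
Taking $B=P_b$ shows that Lemma 1 applies to $W_aP_a^{-1}$. Applying (9) twice shows that $X$ commutes with
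$$(BP_a^H)(P_cP_a^H)^{-1}=BP_c^{-1}\qquad(b,c\ne a).\tag{10}$$
In particular, the algebras $\mathcal R_a$ commute with one another.

**Part 1.** Let $\mathcal Z$ be the commutant of $\mathcal R_1$ in $M_N(\mathbb C)$. Let the distinct composition factors of $\mathbb C^N$ over $\mathcal R_1$ have dimensions $m_j$ and multiplicities $\nu_j$. Schur's lemma and left exactness of $\operatorname{Hom}$ in each argument give $\dim\mathcal Z\le\sum_j\nu_j^2$. By Lemma 1,
$$\dim\mathcal Z\le\sum_j\nu_j^2\le\frac N{d_1}\sum_j\nu_jm_j=\frac{N^2}{d_1}.\tag{11}$$

For each $\mathcal I\subset\{3,\dots,g\}$, (10) shows that $\mathcal Z$ contains
$$\mathcal Z_{\mathcal I}=\operatorname{span}_{\mathbb C}(W_2)\,P_2^{-1}\prod_{b\in\mathcal I}(P_bP_2^{-1}),$$
with the product taken in increasing order. This space has complex dimension $d_2$, because skew-Hermitian matrices that are independent over $\mathbb R$ are independent over $\mathbb C$.

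For $c\ge3$, conjugation by $P_c$ fixes $W_2P_2^{-1}$ pointwise, fixes $P_bP_2^{-1}$ for $b\ne c$, and negates $P_cP_2^{-1}$. The spaces $\mathcal Z_{\mathcal I}$ thus lie in distinct joint eigenspaces, and
$$\dim\mathcal Z\ge2^{g-2}d_2.\tag{12}$$
Combining (11) and (12), and relabelling the lattices, proves Part 1.

**Part 2.** Suppose $g=3$ and every $d_a>N/2$. Regard $\mathbb C^N$ as a module over $\mathcal R_1\otimes\mathcal R_2\otimes\mathcal R_3$. Its composition factors are tensor products $\pi_1\otimes\pi_2\otimes\pi_3$ of simple modules, and every composition factor over $\mathcal R_1$ appears as some $\pi_1$.

Let $\mu_a=\dim\pi_a$. Then $\pi_2$ occurs at least $\mu_1\mu_3$ times over $\mathcal R_2$, and $\pi_3$ occurs at least $\mu_1\mu_2$ times over $\mathcal R_3$. Lemma 1 gives
$$\frac{N^2}4<d_2d_3\le\frac{N\mu_2}{\mu_1\mu_3}\cdot\frac{N\mu_3}{\mu_1\mu_2}=\frac{N^2}{\mu_1^2},$$
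so $\mu_1=1$. Thus every $m_j$ equals 1, and Lemma 1 gives $\nu_j\le N/d_1<2$. It follows that $\dim\mathcal Z\le\sum_j\nu_j^2=N<2d_2$, contradicting (12). ∎

## Appendix C: Proof of Proposition 3

Put $\zeta=\zeta_5$ and $\theta=(1+\sqrt5)/2$. Let $D=F(\zeta)\oplus F(\zeta)e_2$, with $e_2^2=-2$ and $e_2\zeta=\zeta^{-1}e_2$. Take $e_1=\zeta-\zeta^{-1}$, so that $a=\theta\sqrt5$ and $b=2$.

**The orders.** The order $\mathcal O_D=\mathbb Z[\zeta]\oplus\mathbb Z[\zeta]e_2$ has reduced discriminant $2\sqrt5\,\mathcal O_F$. The algebra $D$ is ramified at both real places. It is ramified at 2 because 2 is inert in $F(\zeta)/F$ and $-2$ has odd valuation. By parity it is also ramified at $\sqrt5$, so $\mathcal O_D$ is maximal. The prime $\sqrt5$ is inert in $K$, so $D$ is a valid choice in Section IV-A.

Let $\mathcal O$ be a maximal order of $\mathcal A$ containing $\mathcal O_D\oplus\mathcal O_D\omega$. The two reduced discriminants are $2\mathcal O_K$ and $2\sqrt5\,\mathcal O_K$, so the index is 25 by (F2). Maximality of $\mathcal O_D$ gives $\mathcal O\cap D=\mathcal O_D$. Hence
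$$\mathfrak I=\{y\in D:x+y\omega\in\mathcal O\text{ for some }x\in D\}$$
is a two-sided fractional ideal containing $\mathcal O_D$ with index 25. The prime ideal above $\sqrt5$ is $e_1\mathcal O_D$, which has index 25. Therefore $\mathfrak I=e_1^{-1}\mathcal O_D$.

**The Gram–Schmidt lengths.** Order the eight spaces as
$$U_0,\ U_1,\ U_2,\ U_3,\ iU_1,\ iU_0,\ iU_3,\ iU_2.$$
We have $\mathbb Z[\zeta]=\mathcal O_F+\mathcal O_F\zeta$, with $\zeta\in F+e_1/2$, and $\omega=(-1+\sqrt{-3})/2$. So the projection of $\Lambda\cap(V_1+\dots+V_s)$ onto $V_s$ is $\psi(\mathcal O_Fg_s)$, with $g_s$ as in the table below. On it,
$$\|\psi(xg_s)\|^2=2\operatorname{Tr}(\kappa_sx^2),\qquad\kappa_s=|\operatorname{Nrd}g_s|,$$
where the absolute value denotes the totally positive choice of sign.

The form $\operatorname{Tr}(x^2)$ has squared Gram–Schmidt lengths $2$ and $5/2$ in the basis $(1,\theta)$. The form $\operatorname{Tr}(ax^2)$ has Gram matrix $5I$ in the basis $(1,\theta^{-1})$. Since $1/a=a\theta^{-2}/5$, the form $\operatorname{Tr}(x^2/a)$ has an orthonormal basis in $\mathcal O_F$. Lifting these bases to $\Lambda$ gives the following values, and we choose the $q_u$ as in the last column.

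| $s$ | $g_s$ | $\kappa_s$ | $r_u^2$ | $q_u$ |
|---|---|---|---|---|
| 1 | $1$ | $1$ | $4,\ 5$ | $q$ |
| 2 | $e_1/2$ | $a/4$ | $5/2,\ 5/2$ | $q$ |
| 3 | $e_2$ | $2$ | $8,\ 10$ | $q/2$ |
| 4 | $e_3/2$ | $a/2$ | $5,\ 5$ | $q$ |
| 5 | $\sqrt{-3}\,e_1^{-1}/2$ | $3/(4a)$ | $3/2,\ 3/2$ | $q$ |
| 6 | $\sqrt{-3}/4$ | $3/16$ | $3/4,\ 15/16$ | $2q$ |
| 7 | $\sqrt{-3}\,e_1^{-1}e_2/2$ | $3/(2a)$ | $3,\ 3$ | $q$ |
| 8 | $\sqrt{-3}\,e_2/4$ | $3/8$ | $3/2,\ 15/8$ | $q$ |

As a check, $\prod_ur_u=50625/16$, in agreement with Proposition 1.

**The determinant.** We have $\prod_uq_u=q^{16}=M^8$ and
$$\sum_uq_u^2r_u^2=M\left(9+5+\tfrac92+10+3+\tfrac{27}4+6+\tfrac{27}8\right)=\frac{381}8M.$$
By (5), $\delta_{\min}\ge(128/(127M))^4>M^{-4}$. Finally, $2E=4(M-1)/3\ge M$ for $M\ge4$, so $M^{-4}\ge1/(16E^4)$. ∎

## Appendix D: Decoding of $\mathcal L_6^*$

Fix $l$. For $s=1,2,3$, put $x_s=z_{l,s}+z_{l,-s}$ and $y_s=z_{l,s}-z_{l,-s}$. Since
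$$z_{l,s}\zeta_7^s+z_{l,-s}\zeta_7^{-s}=x_s\frac{\zeta_7^s+\zeta_7^{-s}}2+y_s\frac{\zeta_7^s-\zeta_7^{-s}}2,$$
the vector $x$ parametrizes $X_l$ and the vector $y$ parametrizes $X_l'$. Each takes $\mathcal O(q^3)$ values. Given $y$, the vector $x$ ranges over $I(y_1)\times I(y_2)\times I(y_3)$, where
$$I(t)=\{-w,-w+4,\dots,w\},\qquad w=2q-2-|t|.$$

The set $I(t)$ is obtained from $I(|t|+4)$ by adding its endpoints; here a set with $w<0$ is empty. The minima of a one-dimensional array over all the sets $I(t)$ can therefore be computed in $\mathcal O(q)$ operations, by keeping running minima.

Now fix $(X_m')_{m\ne l}$. The $l$-th bracket of (7) is a function of $x$ alone, so it is an array of size $\mathcal O(q^3)$. One pass of running minima along each of the three coordinates gives its minimum and a minimizer over $I(y_1)\times I(y_2)\times I(y_3)$, for all $y$ at once. This takes $\mathcal O(q^3)$ operations.

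There are $\mathcal O(q^9)$ choices of $(X_m')_{m\ne l}$, so all four tables are built in $\mathcal O(q^{12})$ operations. The final minimization over $(X_0',\dots,X_3')$ has the same order, and $q^{12}=M^6$. ∎
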